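\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks[3]
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand\A{{\mathcal A}}
\newcommand\B{{\mathcal B}}
\newcommand\E{{\mathcal E}}
\newcommand\cL{{\mathcal L}}
\newcommand\CC{{\mathbb C}}
\newcommand\RR{{\mathbb R}}
\newcommand\PP{{\mathbb P}}
\newcommand\Id{{\mathrm{Id}}}
\newcommand\awr{\operatorname{\mbox{$\alpha$}-wr}}
\newcommand\adj{\operatorname{adj}}
\newcommand\res{\operatorname{res}}
\newcommand\diag{\operatorname{diag}}

\title{The minimal order of the differential equations for discrete Laguerre-Sobolev orthogonal polynomials}
\author{Claude}
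\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a Laguerre weight with an arbitrary nonzero discrete Sobolev perturbation. We prove that the orthogonal polynomials are eigenfunctions of a differential operator of positive order if and only if the Laguerre parameter is a nonnegative integer and the perturbation is supported at zero. In that case Dur\'an and de la Iglesia bounded the minimal order in terms of the matrix of the perturbation. For every matrix we find all the operators and the exact minimal order, and we characterize the matrices which attain their bound. The bound need not be attained for inner products, even when the matrix is diagonal of size two. We also prove sharp lower bounds and classify the cases of order four. These include inner products with derivatives of arbitrarily high order.
\end{abstract}

\section{Introduction and results}

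Bochner's theorem \cite{B} singles out the classical families among orthogonal polynomials by means of a second order differential equation. Once operators of higher order are allowed, point masses appear. The list obtained by H.L. Krall for order four \cite{Kr} contains the measure $e^{-x}+M_0\delta_0$. J. Koekoek and R. Koekoek \cite{KK} found an operator of order $2\beta+4$ for $x^\beta e^{-x}+M_0\delta_0$, where $\beta$ is any nonnegative integer.

The masses may also act on derivatives. With the same weight, Bavinck \cite{Ba1} obtained the order $2\beta+4l+4$ for a mass on the $l$-th derivative. Koekoek, Koekoek and Bavinck \cite{KKB} obtained the order $4\beta+10$ for
\begin{equation}\label{km}
\int_0^\infty p(x)q(x)x^\beta e^{-x}dx+M_0p(0)q(0)+M_1p'(0)q'(0),\qquad M_0,M_1>0
\end{equation}
(see also \cite{Ma}).

For real $\beta\ne-1,-2,\ldots$, let $\mu_\beta$ be the Laguerre weight with moments $\Gamma(\beta+j+1)$, $j\ge0$. Dur\'an and de la Iglesia \cite{DI} considered the bilinear form
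\begin{equation}\label{form}
\langle p,q\rangle=\int pq\,d\mu_\beta+\sum_{i,j=0}^{m-1}M_{i,j}\,p^{(i)}(0)q^{(j)}(0),\qquad \beta=\alpha-m,
\end{equation}
where $M$ is any real $m\times m$ matrix. Its left orthogonal polynomials $(q_n)_n$ are defined by $\deg q_n=n$, $\langle q_n,q\rangle=0$ for $\deg q<n$, and $\langle q_n,q_n\rangle\ne0$.

Write $\nabla h(x)=h(x)-h(x-1)$ and $\Delta h(x)=h(x+1)-h(x)$. For a nonnegative integer $\beta$, the authors of \cite{DI} attach to $M$ a Casorati determinant $\Omega$, whose degree is the $\alpha$-weighted rank $\awr(M)$. Their main theorem provides a differential operator with $Dq_n=\lambda(n)q_n$ for each $\lambda$ in
$$
\A_0=\{\lambda\in\CC[x]:\ \Omega\text{ divides }\nabla\lambda\}.
$$
Let $o(M)$ be the least positive order of a differential operator having every $q_n$ as an eigenfunction. Their construction gives
\begin{equation}\label{bound}
o(M)\le 2(\awr(M)+1).
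\end{equation}
This leaves open whether $\beta$ has to be an integer, what the algebra $\A$ of all eigenvalue polynomials $\lambda$ is, and what the true value of $o(M)$ is.

The closest results are the following. For the Krall-Laguerre polynomials of \cite{GHH}, Iliev \cite[Theorem 5.3]{I} proved that $\A=\A_0$ under a genericity condition. He observed that his method applies to Sobolev families as well, and found examples with $\A\ne\A_0$ among the functionals $e^{-x}+u_0\delta_0-u_1\delta_0'$. For the Jacobi analogue of \eqref{bound}, equality outside special parameters is suggested by computations in \cite{DI2}. Castillo and Shapiro \cite{CS} have recently solved the Bochner-Krall problem, which concerns families with a three-term recurrence relation. Castillo \cite[Theorem 1.4 and Corollary 6.6]{Ca} treats recurrence relations of any fixed length for multiplication by $x$. He determines the full algebra, with no genericity assumption, by a finite linear system attached to a Darboux factorization.

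In this paper we answer the three questions for every $M$. No recurrence relation is assumed. In the first result the masses may be placed anywhere: we call a bilinear form \emph{discrete} if it is a finite linear combination of terms $p^{(i)}(c)q^{(j)}(c')$.

\begin{theorem}\label{thA}
Let $\beta\ne-1,-2,\ldots$, and let $\B\ne0$ be a real discrete bilinear form. Assume that $\int pq\,d\mu_\beta+\B(p,q)$ has left orthogonal polynomials. They are eigenfunctions of a differential operator of finite positive order if and only if $\beta$ is a nonnegative integer and $\B$ only involves the point $0$.
\end{theorem}

In the rest of the Introduction, $\beta$ is a nonnegative integer, $M\ne0$, and \eqref{form} has left orthogonal polynomials. Number the rows and columns of $M$ from $0$. Let $I$ be the set of indices of the rows which are not in the span of the later rows, and let $J$ be the analogous set for the columns. Both sets have $r=\operatorname{rank}M$ elements, and the definition of the weighted rank in \cite{DI} can be rewritten as
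\begin{equation}\label{N}
N:=\awr(M)=\sum_{i\in I}i+\sum_{j\in J}j+r(\beta+1).
\end{equation}
Using the Pochhammer symbol, define polynomials $\omega$, $u_i$ and $K_{i,j}$, $i,j\ge0$, by
$$
\omega(x)=(x+1)_\beta,\qquad u_i(x)=\frac{(-x)_i}{(\beta+i)!},\qquad \Delta K_{i,j}=\omega u_iu_j,\quad K_{i,j}(0)=0.
$$
Put $u=(u_0,\ldots,u_{m-1})^T$, $K=(K_{i,j})_{i,j<m}$, $\widehat K=(K_{i,j})_{i<m,\,j<\alpha N}$ and
\begin{equation}\label{Om}
\Omega(x)=\det(\Id+K(x)M),\qquad G(x)=M(\Id+K(x)M)^{-1}.
\end{equation}
Up to a constant factor, $\Omega$ is the Casorati determinant of \cite{DI} (Remark \ref{rem}).

\begin{definition}\label{defrho}
Define constant matrices $W_k$ by the expansion at infinity
$$
\begin{pmatrix}G(x)\widehat K(x)\\ G(x)^T\widehat K(x)\end{pmatrix}=\text{polynomial}+\sum_{k\ge0}\frac{W_k}{x^{k+1}}.
$$
We denote by $\rho(M)$ the least $k$ such that $W_0,\ldots,W_k$ are linearly dependent.
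\end{definition}

\begin{theorem}\label{thB}
Let $\lambda$ be a polynomial, and write $\nabla\lambda=\sum_ks_kx^k$. Then $\lambda\in\A$ if and only if $\sum_ks_kW_k=0$. The corresponding operator is given by \eqref{Dl} below and has order $2\deg\lambda$. In particular,
$$
o(M)=2(\rho(M)+1).
$$
\end{theorem}

This is a finite test, like the one in \cite{Ca}, but written directly in terms of $M$. The criterion behind it (Theorem \ref{crit}) also tells exactly when \eqref{bound} is an equality.

\begin{definition}\label{defres}
A number $a\in\CC$ is a \emph{resonance} of $M$ if there are nonzero vectors $y,z\in\CC^m$ with
$$
(\Id+MK(a))y=0,\qquad (\Id+M^TK(a))z=0,\qquad u(a)^Ty=u(a)^Tz=0.
$$
In that case $\Omega(a)=\Omega(a+1)=0$. A \emph{string} is a maximal set $\{a,a+1,\ldots,b\}$ of zeros of $\Omega$ such that $a,\ldots,b-1$ are resonances (we allow $b=a$).
\end{definition}

\begin{theorem}\label{thC}
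The following conditions are equivalent:
\begin{enumerate}
\item[(1)] $o(M)=2(\awr(M)+1)$;
\item[(2)] $\A=\A_0$;
\item[(3)] $M$ has no resonance.
\end{enumerate}
If $M$ is symmetric, they are also equivalent to
\begin{enumerate}
\item[(4)] $\Omega(x)$ and $\Omega(x+1)$ have no common zero.
\end{enumerate}
Moreover, for any $M$ such that the zeros of $\Omega$ are simple, $\A$ consists of the polynomials satisfying $\lambda(a-1)=\lambda(b)$ for every string $\{a,\ldots,b\}$.
\end{theorem}

\begin{corollary}\label{gen}
Among the matrices with given sets $I$ and $J$, equality holds in \eqref{bound} outside a proper algebraic subset. If $M$ is positive semidefinite, equality holds for $tM$ for all but finitely many $t>0$.
\end{corollary}

Resonances already occur for the much studied inner product \eqref{km}.

\begin{corollary}\label{corkm}
The minimal order for \eqref{km} is $4\beta+10$, except for exactly $\lfloor(\beta+2)/4\rfloor$ pairs $(M_0,M_1)$ of positive masses. For those pairs it is $4\beta+6$.
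\end{corollary}

Our last two results show how far the order can drop.

\begin{theorem}\label{thD}
We always have $o(M)\ge2\beta+4$, and this value is attained for every $\beta$. If $M$ is nonsingular, then
$$
2(\alpha+m)\le o(M)\le 2(\alpha m+1).
$$
For $\beta=0$ and every $m$, both bounds are attained by positive definite matrices.
\end{theorem}

Write $\partial=d/dx$, and let $\cL=-x\partial^2-(\beta+1-x)\partial$ be the Laguerre operator. Denote the Bernoulli polynomials by $B_n$, and put $I_k=\{k-1,k-3,\ldots\}\cap[0,\infty)$.

\begin{theorem}\label{thE}
We have $o(M)=4$ if and only if $\beta=0$ and, for some integer $k\ge1$ and some $c\in\RR$,
\begin{equation}\label{four}
\langle p,q\rangle=\int_0^\infty pq\,e^{-x}dx+\sum_{i,j\in I_k}C_{i,j}\,\ell_i(p)\ell_j(q),\qquad \ell_i(p)=\big((\cL+c)^ip\big)(0),
\end{equation}
where $C$ is the inverse of the matrix $\big(B_{i+j+1}(c)/(i+j+1)\big)_{i,j\in I_k}$. In that case
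\begin{equation}\label{eq4}
\big[(\cL+c)^2+k(k+1)(\partial-\partial^2)\big]q_n=(n+c)^2q_n,\qquad n\ge0.
\end{equation}
For every $k\ge1$ and $c>k/2$, the matrix $C$ exists and \eqref{four} is an inner product.
\end{theorem}

The case $k=1$ is Krall's. For general $k$ the form \eqref{four} involves derivatives of order $k-1$, and \eqref{bound} only gives the order $k^2+k+2$. These examples were suggested by the P\"oschl-Teller potentials $k(k+1)/\sinh^2x$, and conditions like $\lambda(a-1)=\lambda(b)$ by the singular rational spectral curves of bispectral theory (cf.\ \cite{W}). Neither theory is needed in the proofs. For $\beta>0$ we do not classify the cases of equality in the lower bounds of Theorem \ref{thD}.

\section{Preliminaries. Discrete Sobolev projections}

Let $\PP=\CC[x]$, and let $\PP_n$ be the subspace of polynomials of degree at most $n$. A differential operator with an eigenpolynomial of each degree preserves every $\PP_n$. Hence its coefficient of $\partial^j$ lies in $\PP_j$. The eigenvalue in degree $n$ is the coefficient of $x^n$ in $Dx^n$, which is a polynomial $\lambda(n)$. A nonzero differential operator has a finite dimensional kernel, so it cannot map $\PP$ into a finite dimensional space.

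In this section and the next one, $\beta$ is a nonnegative integer and $M\ne0$. We do not assume here that orthogonal polynomials exist in every degree.

The degree of $y^Tu(x)$ is the index of the last nonzero entry of $y$. As $y$ runs over the nonzero vectors in the column space of $M$, these indices form the set $I$. For the row space they form $J$. Choosing bases of these two spaces, we can therefore write
$$
M=UCV^T,\qquad U^Tu=f=(f_i)_{i\in I},\qquad V^Tu=g=(g_j)_{j\in J}.
$$
Here $U$ and $V$ are $m\times r$ matrices of rank $r$, $C$ is nonsingular, and $f_i$, $g_j$ are monic of degrees $i$, $j$. If $M$ is symmetric we take $V=U$. Set
$$
H(x)=C^{-1}+V^TK(x)U,\qquad\text{so that}\qquad \Delta H=\omega gf^T.
$$
The rows of $H$ are indexed by $J$ and its columns by $I$. Transposing $M$ interchanges $f$ and $g$ and transposes $H$.

\begin{lemma}\label{lemH}
We have $\Omega=\det C\det H$ and $G=UH^{-1}V^T$. The polynomial $\Omega$ has degree $N$ and has no common zero with $\omega$. Moreover,
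\begin{equation}\label{asy}
(H^{-1})_{i,j}=x^{-i-j-\beta-1}\big(\gamma_{i,j}+O(1/x)\big),
\end{equation}
where $(\gamma_{i,j})$ is the inverse of the Cauchy matrix $(1/(i+j+\beta+1))_{j\in J,i\in I}$. No $\gamma_{i,j}$ is zero.
\end{lemma}

\begin{proof}
We have $\det(\Id+KUCV^T)=\det(HC)$ and $V^T(\Id+KM)=HCV^T$, which give the first two formulas. Since $K$ vanishes at $0,-1,\ldots,-\beta$, we have $\Omega=1$ at the zeros of $\omega$. The leading term of $H_{j,i}$ is $x^{i+j+\beta+1}/(i+j+\beta+1)$. The remaining assertions follow because all the minors of a Cauchy matrix are nonzero.
\end{proof}

\subsection{Laguerre polynomials}

We write $L_n=L_n^\beta$ and use the standard formulas (see \cite[\S5.1]{Sz})
\begin{gather*}
\cL L_n=nL_n,\qquad \int L_nL_l\,d\mu_\beta=\omega(n)\delta_{n,l},\qquad L_n^{(i)}(0)=\omega(n)u_i(n),\\
\partial L_n=-\sum_{l<n}L_l,\qquad xL_n=-(n+1)L_{n+1}+(2n+\beta+1)L_n-(n+\beta)L_{n-1}.
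\end{gather*}

\begin{lemma}\label{lemQ}
Let $D$ be a differential operator of order $\nu$ which preserves every $\PP_n$. There is a polynomial $Q$ in two variables such that the coefficient of $L_l$ in $DL_k$ is $Q(k,l)$ whenever $0\le l<k-\nu$.
\end{lemma}

\begin{proof}
It is enough to consider $x^i\partial^j$ with $i\le j\le\nu$. For $l<k$, the coefficient of $L_l$ in $\partial^jL_k$ is $0$ if $j=0$, and $(-1)^j\binom{k-l-1}{j-1}$ if $j\ge1$. Each multiplication by $x$ replaces a sequence of coefficients $a(l)$, $l\ge0$, by
$$
-la(l-1)+(2l+\beta+1)a(l)-(l+\beta+1)a(l+1).
$$
This preserves polynomiality, and shortens the range of $l$ by one.
\end{proof}

Since $\langle L_k,L_l\rangle=\omega(k)\big(\delta_{k,l}+u(k)^TMu(l)\omega(l)\big)$, we have
\begin{equation}\label{gram}
\det\big(\langle L_k,L_l\rangle\big)_{k,l<n}=\Omega(n)\prod_{l<n}\omega(l).
\end{equation}
Thus left orthogonal polynomials exist if and only if $\Omega(n)\ne0$ for all $n\ge0$.

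\begin{remark}\label{rem}
Let $\Omega^*$ be the Casorati determinant of \cite{DI}. The orthogonal polynomials are written there as $\Omega^*(n)L_n^\alpha+\cdots+(-1)^m\Omega^*(n+1)L_{n-m}^\alpha$. Pairing with $x^n$, $n\ge m$, shows that the monic ones have squared norm $n!(n+\beta)!\,\Omega^*(n+1)/\Omega^*(n)$. By \eqref{gram}, the same formula holds with $\Omega$, both for $M$ and for $M^T$. Hence $\Omega^*/\Omega$ is constant.
\end{remark}

Fix $n_0\ge0$ such that $\Omega(n)\ne0$ for $n\ge n_0$. For these $n$ there is a unique projection $\Pi_n:\PP\to\PP_{n-1}$ such that $\langle p-\Pi_np,q\rangle=0$ for all $q\in\PP_{n-1}$. Put $q_n=L_n-\Pi_nL_n$.

\begin{lemma}\label{lemP}
Let $D$ be a linear operator on $\PP$ which preserves every $\PP_n$ and satisfies $Dq_n=\lambda(n)q_n$ for $n\ge n_0$. Put $F(k)=\sum_{n=n_0+1}^k\nabla\lambda(n)H(n)^{-1}$. Then, for $k\ge n_0$,
\begin{equation}\label{DL}
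DL_k\equiv\lambda(k)L_k-\omega(k)\sum_{l=n_0}^{k-1}f(k)^T\big[F(k)-F(l)\big]g(l)\,L_l\pmod{\PP_{n_0-1}}.
\end{equation}
\end{lemma}

\begin{proof}
Let $n_0\le n\le k$ and $p=\omega(k)\sum_{l<n}u(k)^TG(n)u(l)L_l$. For $l<n$,
$$
\langle p,L_l\rangle=\omega(k)u(k)^TG(n)\big(\Id+K(n)M\big)u(l)\omega(l)=\langle L_k,L_l\rangle.
$$
Hence $\Pi_nL_k=p=\omega(k)\sum_{l<n}f(k)^TH(n)^{-1}g(l)L_l$. On $\PP_k$ we have
$$
D\equiv\lambda(k)-\sum_{n=n_0+1}^k\nabla\lambda(n)\Pi_n\pmod{\PP_{n_0-1}},
$$
as one checks on $\PP_{n_0-1}$ and on $q_{n_0},\ldots,q_k$. Apply this to $L_k$ and interchange the sums.
\end{proof}

\section{Admissible sums}

Operators of possibly infinite order for Sobolev polynomials were constructed in \cite{Ba2,JKY}. Here we decide when the operator in Lemma \ref{lemP} has finite order. The answer depends on whether the sum $F$ is a rational function of a special kind.

\begin{definition}
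Let $\lambda$ be a polynomial and $s=\nabla\lambda$. An \emph{admissible sum} for $\lambda$ is a matrix $\Psi=(\Psi_{i,j})_{i\in I,j\in J}$ of rational functions such that $\nabla\Psi=sH^{-1}$, and such that the vectors $v=\Psi g$ and $w=\Psi^Tf$ are polynomial.
\end{definition}

An admissible sum is unique up to an additive constant matrix. If $sH^{-1}$ is polynomial, and in particular if $\lambda\in\A_0$, there is a polynomial admissible sum. To an admissible sum we associate the differential operator
\begin{equation}\label{Dl}
D_\lambda=\lambda(\cL)+\sum_{j\in J}g_j(\cL)\,\partial\,(\omega w_j)(\cL)-\sum_{i\in I}v_i(\cL)\,\partial\,(\omega f_i)(\cL).
\end{equation}
As in \cite{I,DI}, it belongs to the algebra generated by $\cL$ and $\partial$. It acts by
\begin{equation}\label{DlL}
D_\lambda L_k=\lambda(k)L_k-\omega(k)\sum_{l<k}\big[w(k)^Tg(l)-f(k)^Tv(l)\big]L_l,
\end{equation}
so it does not depend on the additive constant in $\Psi$.

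\begin{lemma}\label{poles}
Let $\Psi$ be a matrix of formal Laurent series in $1/x$ with $\nabla\Psi=sH^{-1}$. Assume that $\omega\Psi g$ and $\omega\Psi^Tf$ are polynomial. Then the matrices
$$
\Psi(x)H(x),\quad \Psi(x)H(x+1),\quad H(x)\Psi(x),\quad H(x+1)\Psi(x)
$$
are polynomial, and $\Psi$ is an admissible sum.
\end{lemma}

\begin{proof}
From $\Delta H=\omega gf^T$ we get
\begin{align}
\nabla\big[\Psi(x)H(x+1)\big]&=s\,\Id+\omega\Psi gf^T,\label{id1}\\
\nabla\big[H(x+1)\Psi(x)\big]&=s\,\Id+\omega gf^T\Psi.\label{id2}
\end{align}
The only Laurent series annihilated by $\nabla$ are the constants, so both brackets are polynomial. Subtracting $\Psi\Delta H$ and $(\Delta H)\Psi$ gives the other two products. Thus $\Psi$ is rational and its poles are zeros of $\Omega$. These are not zeros of $\omega$, so $\Psi g$ and $\Psi^Tf$ have no poles.
\end{proof}

\begin{theorem}\label{crit}
If a differential operator $D$ preserves every $\PP_n$ and satisfies $Dq_n=\lambda(n)q_n$ for $n\ge n_0$, then $\lambda$ has an admissible sum and $D=D_\lambda$. Conversely, if $\Omega(n)\ne0$ for all $n\ge0$ and $\lambda$ has an admissible sum, then $D_\lambda q_n=\lambda(n)q_n$ for all $n\ge0$.
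\end{theorem}

\begin{proof}
Let $D$ have order $\nu$. By Lemmas \ref{lemQ} and \ref{lemP},
\begin{equation}\label{QF}
\omega(k)f(k)^T\big[F(k)-F(l)\big]g(l)=-Q(k,l),\qquad n_0\le l<k-\nu.
\end{equation}
The $g_j$ are linearly independent, so finitely many vectors $g(l)$, $l\ge n_0$, span $\CC^r$. Using these values of $l$, we see that $\omega(k)f(k)^TF(k)$ agrees with a polynomial for large $k$.

The identity \eqref{id2} also holds for the sequence $F$. Hence $H(k+1)F(k)$ agrees with a polynomial for large $k$. So there is a rational matrix $\Psi$ with $F(k)=\Psi(k)$ for large $k$. It satisfies $\nabla\Psi=sH^{-1}$, and $\omega f^T\Psi$ is polynomial.

Now \eqref{QF} holds with $\Psi$ in place of $F$ for all large $l$ and all $k>l+\nu$. It is then an identity of rational functions, and $\omega(k)f(k)^T\Psi(l)g(l)$ is a polynomial in $(k,l)$. The entries of $\omega f$ are linearly independent, so $\Psi g$ is polynomial. By Lemma \ref{poles}, $\Psi$ is admissible and has no pole at the integers $k\ge n_0$. Therefore $\Psi=F$ at all these integers. Comparing \eqref{DL} and \eqref{DlL}, we find that $D-D_\lambda$ maps $\PP$ into $\PP_{n_0-1}$. Hence $D=D_\lambda$.

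For the converse, take $n_0=0$ and define a linear operator by $Dq_n=\lambda(n)q_n$. By Lemma \ref{poles}, $\Psi$ has no pole at a nonnegative integer. So $F(k)-F(l)=\Psi(k)-\Psi(l)$, and \eqref{DL} and \eqref{DlL} give $D=D_\lambda$.
\end{proof}

The next lemma computes the order of $D_\lambda$ and restricts its possible values.

\begin{lemma}\label{deg}
Let $\lambda$ be monic of degree $d\ge1$, with an admissible sum $\Psi$. Normalize $\Psi$ so that its expansion at infinity has no constant term. Then:
\begin{enumerate}
\item[(1)] $\deg v_i\le d-\beta-1-i$ and $\deg w_j\le d-\beta-1-j$;
\item[(2)] $D_\lambda$ has order $2d$ and leading coefficient $(-x)^d$;
\item[(3)] $d\ne i+j+\beta+1$ for all $i\in I$ and $j\in J$;
\item[(4)] if $i\in I$ and $i\ge d-\beta$, then $i-d\in I$, and the same holds for $J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $e_{i,j}=d-\beta-1-i-j$. By \eqref{asy}, the leading term of $\nabla\Psi_{i,j}$ is $d\gamma_{i,j}x^{e_{i,j}-1}$. The leading term of $\Psi_{i,j}$ is some $\theta x^e$ with $e\ne0$, and then that of $\nabla\Psi_{i,j}$ is $e\theta x^{e-1}$. Hence $e=e_{i,j}\ne0$, which is (3), and $\theta=d\gamma_{i,j}/e_{i,j}$. This gives (1). By (1), each term of the two sums in \eqref{Dl} has order at most $2d-1$, which gives (2).

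For (4), put $R_i(\xi)=\sum_{j\in J}\gamma_{i,j}/(\xi+j+\beta+1)$. The coefficient of $x^{d-\beta-1-i}$ in $v_i$ is $-dR_i(i-d)$. It must vanish if $i\ge d-\beta$, because $v_i$ is a polynomial. On the other hand, $R_i(i')=\delta_{i,i'}$ for $i'\in I$, and the numerator of $R_i$ has degree at most $r-1$. So the zeros of $R_i$ are exactly the points of $I\setminus\{i\}$. Thus $i-d\in I$. The assertion for $J$ follows by transposition.
\end{proof}

Finally, we reduce the existence of an admissible sum to finitely many linear equations.

\begin{lemma}\label{lemres}
Let $s=\nabla\lambda=\sum_ks_kx^k$. Then $\lambda$ has an admissible sum if and only if $\sum_ks_kW_k=0$.
\end{lemma}

\begin{proof}
Write $\res$ for the coefficient of $1/x$ in a Laurent series at infinity. It is invariant under translations of $x$. Hence
\begin{equation}\label{parts}
\res\big((\nabla\Psi)P\big)=-\res(\Psi\Delta P)
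\end{equation}
for every polynomial vector $P$. Let $P_j$ and $P_j^*$ be the $j$-th columns of $V^T\widehat K$ and $U^T\widehat K$. Then $\Delta P_j=\omega u_jg$ and $\Delta P_j^*=\omega u_jf$. Since $U$ and $V$ are injective, the condition $\sum s_kW_k=0$ means that
\begin{equation}\label{rc}
\res(sH^{-1}P_j)=0,\qquad \res\big(s(H^{-1})^TP_j^*\big)=0,\qquad 0\le j<\alpha N.
\end{equation}
If there is an admissible sum, \eqref{rc} follows from \eqref{parts}.

Conversely, assume \eqref{rc}, and note that $\alpha N\ge m$. The equations with $j<m$ give
$$
\res(sH^{-1})C^{-1}=\res\big(s\,\Id-sH^{-1}V^TKU\big)=0.
$$
A Laurent series with zero residue is in the image of $\nabla$, as one sees by solving for one coefficient at a time. So there is a matrix $\Psi$ of formal Laurent series with $\nabla\Psi=sH^{-1}$.

Let $E$ be the part of $\omega\Psi g$ formed by the negative powers of $x$. Since $\deg u_j=j$, \eqref{parts} and \eqref{rc} give $E=O(x^{-\alpha N-1})$. The entries of $\omega g$ have degree less than $\alpha$, so
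$$
\nabla^\alpha(\omega\Psi g)=\sum_{l=1}^\alpha(-1)^l\binom\alpha l\big[\Psi(x-l)-\Psi(x)\big](\omega g)(x-l).
$$
The right-hand side is rational with denominator $\Omega(x)\Omega(x-1)\cdots\Omega(x-\alpha+1)$, of degree $\alpha N$. The same is then true of $\nabla^\alpha E$. As $\nabla^\alpha E=O(x^{-\alpha N-1})$, it vanishes, and so $E=0$. Thus $\omega\Psi g$ is polynomial. In the same way $\omega\Psi^Tf$ is polynomial, and Lemma \ref{poles} applies.
\end{proof}

\section{Differential operators for discrete Laguerre-Sobolev polynomials}

We now prove the results stated in the Introduction.

\begin{proof}[Proof of Theorem \ref{thA}]
If $\beta$ is a nonnegative integer and $\B$ only involves $0$, apply Theorem \ref{crit} to a nonconstant $\lambda\in\A_0$. (This implication is due to \cite{DI}.)

Conversely, let $Dq_n=\lambda(n)q_n$ with $D$ of positive order, so that $d=\deg\lambda\ge1$. Write $(p,q)=\int pq\,d\mu_\beta$ and $\langle p,q\rangle=(p,q)+\B(p,q)$. For $q\in\PP_n$, the functional $p\mapsto\langle Dp,q\rangle$ vanishes on every $q_i$ with $i>n$. The form is nondegenerate on $\PP_n$, so there is $q^\sharp\in\PP_n$ such that
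\begin{equation}\label{sharp}
(Dp,q)-(p,q^\sharp)=\B(p,q^\sharp)-\B(Dp,q),\qquad p\in\PP.
\end{equation}

Let $\E_c$ be the span of the functionals $p\mapsto p^{(i)}(c)$, $i\ge0$. The \emph{order} of a nonzero element of $\E_c$ is the highest derivative which occurs in it. The sum of the spaces $\E_c$ is direct. Each of them is stable under composition with differential operators with polynomial coefficients.

To a functional $\phi$ on $\PP$ we associate the series $\hat\phi(z)=\sum_i\phi(x^i)z^i/i!$. Composing $\phi$ with $x$ differentiates this series, and composing with $\partial$ multiplies it by $z$. The elements of $\E_c$ give entire functions, while $(\cdot,x^j)$ gives $\Gamma(\beta+j+1)(1-z)^{-\beta-j-1}$.

\smallskip
\noindent\textsl{First case: $\beta$ is not an integer.}
The series of the left-hand side of \eqref{sharp} is $(1-z)^{-\beta}$ times a Laurent polynomial in $1-z$. That of the right-hand side is entire. So both sides vanish.

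The vanishing of the left-hand side gives $(DL_n,q)=0$ for $q\in\PP_{n-1}$. Hence $DL_n=\lambda(n)L_n$ and $D=\lambda(\cL)$. The vanishing of the right-hand side shows that the finite dimensional space $\{\B(\cdot,q):q\in\PP\}$ is stable under composition with $D$. So is its projection to each $\E_c$.

However, composition with $\cL$ raises the order of every nonzero element of $\E_c$. It raises it by two if $c\ne0$, and by one if $c=0$, because
$$
(\cL p)^{(i)}(0)=ip^{(i)}(0)-(i+\beta+1)p^{(i+1)}(0).
$$
Composition with $\lambda(\cL)$ therefore raises the order too. This forces $\B=0$, a contradiction.

\smallskip
\noindent\textsl{Second case: $\beta$ is a nonnegative integer.}
Put $\mu=x^\beta e^{-x}$, and let $D^\dagger$ be the formal adjoint of $D$. Integration by parts gives
$$
(Dp,q)=\int_0^\infty p\,D^\dagger(\mu q)\,dx+\B'(p,q),\qquad \B'\in\E_0\otimes\E_0.
$$
Write $D^\dagger(\mu q)-\mu q^\sharp=\pi(x)e^{-x}$, where $\pi$ is a polynomial. By \eqref{sharp}, the series of the functional $p\mapsto\int_0^\infty p\pi e^{-x}dx$ is entire. It is also a polynomial in $(1-z)^{-1}$ without constant term, so $\pi=0$.

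Thus $q^\sharp=D^\sharp q$, where $D^\sharp=\mu^{-1}D^\dagger\mu$. This differential operator preserves every $\PP_n$, so it has polynomial coefficients. It has the same order as $D$ and, up to sign, the same leading coefficient.

Decompose $\B=\sum\B_{c,c'}$ with $\B_{c,c'}\in\E_c\otimes\E_{c'}$, and put $\langle p,q\rangle_0=(p,q)+\B_{0,0}(p,q)$. Separating the components of \eqref{sharp}, we get
$$
\langle Dp,q\rangle_0=\langle p,D^\sharp q\rangle_0,\qquad \B_{c,c'}(Dp,q)=\B_{c,c'}(p,D^\sharp q)\quad\text{for }(c,c')\ne(0,0).
$$
By the first identity, $D$ preserves $\{p\in\PP_n:\langle p,\PP_{n-1}\rangle_0=0\}$. For large $n$, this is the line spanned by the polynomial $L_n-\Pi_nL_n$ which Section 2 associates to $\langle\cdot,\cdot\rangle_0$. By Theorem \ref{crit} and Lemma \ref{deg}, the leading coefficient of $D$ is a nonzero constant times $x^d$. (If $\B_{0,0}=0$, this holds because $D=\lambda(\cL)$.)

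Consequently, composition with $D$ or $D^\sharp$ raises the order in $\E_c$ for every $c\ne0$. By the second identity, the finite dimensional spaces $\{\B_{c,c'}(\cdot,q):q\in\PP\}\subset\E_c$ and $\{\B_{c,c'}(p,\cdot):p\in\PP\}\subset\E_{c'}$ are stable under $D$ and $D^\sharp$, respectively. Hence $\B_{c,c'}=0$ unless $c=c'=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thB}]
Combine Theorem \ref{crit}, Lemma \ref{lemres} and Lemma \ref{deg}(2). The least degree of a nonzero $s$ with $\sum s_kW_k=0$ is $\rho(M)$, and $\deg\lambda=\deg s+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thC}]
The vectors in Definition \ref{defres} lie in the ranges of $U$ and $V$. Also $(\Id+MK)U=UCH$ and $(\Id+M^TK)V=VC^TH^T$. Hence $a$ is a resonance if and only if there are nonzero $y,z\in\CC^r$ with
\begin{equation}\label{reso}
H(a)y=0,\qquad z^TH(a)=0,\qquad f(a)^Ty=z^Tg(a)=0.
\end{equation}
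In that case $H(a+1)y=0$ and $z^TH(a+1)=0$ as well. We will use two facts.
\begin{enumerate}
\item[(a)] If $\dim\ker H(a)\ge2$, then $a$ is a resonance. Indeed, we can then impose one more linear condition on each of $y$ and $z$.
\item[(b)] Every pole $a$ of an admissible sum $\Psi$ is a resonance. Indeed, $H\Psi$, $\Psi H$, $f^T\Psi$ and $\Psi g$ are polynomial. So a nonzero column and a nonzero row of the leading Laurent coefficient of $\Psi$ at $a$ satisfy \eqref{reso}.
\end{enumerate}

$(3)\Rightarrow(2)$. Let $\lambda\in\A$ and $s=\nabla\lambda$. By (b) its admissible sum is polynomial, and so is $sH^{-1}=s\adj H/\det H$. By (a) the entries of $\adj H$ have no common zero. Hence $\Omega$ divides $s$.

$(2)\Rightarrow(1)$ follows from Lemma \ref{deg}(2) and $\deg\Omega=N$.

$(1)\Rightarrow(3)$. Assuming that there is a resonance, we find $\lambda\in\A$ with $s=\nabla\lambda\ne0$ and $\deg s<N$. If $\dim\ker H(a)\ge2$ for some $a$, then $\adj H(a)=0$. In this case $s=\Omega/(x-a)$ makes $sH^{-1}$ polynomial. Otherwise, take $a,y,z$ as in \eqref{reso}. Then $\adj H(a)=\kappa_0yz^T$ and $\adj H(a+1)=\kappa_1yz^T$, with $\kappa_0\kappa_1\ne0$. Put
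\begin{equation}\label{sa}
s_a(x)=\det H(x)\left(\frac1{\kappa_0(x-a)}-\frac1{\kappa_1(x-a-1)}\right).
\end{equation}
This is a nonzero polynomial of degree less than $N$, and $s_aH^{-1}-\nabla\big(yz^T/(x-a)\big)$ has no poles. Adding a polynomial matrix to $yz^T/(x-a)$, we get a solution of $\nabla\Psi=s_aH^{-1}$. It is admissible by \eqref{reso}.

$(4)\Rightarrow(3)$ holds for every $M$. For the converse, let $M$ be symmetric and $\Omega(a)=\Omega(a+1)=0$. By (a) we may assume that $\ker H(a)$ is spanned by one vector $y$. Then $\adj H(a)=\kappa_0yy^T$ with $\kappa_0\ne0$, and
$$
0=\det H(a+1)=\det H(a)+\omega(a)f(a)^T\adj H(a)f(a)=\kappa_0\,\omega(a)\big(f(a)^Ty\big)^2.
$$
Since $\omega(a)\ne0$, the point $a$ is a resonance.

Finally, assume that the zeros of $\Omega$ are simple. At the points $t$ of a string $\{a,\ldots,b\}$, the right and left kernels of $H(t)$ are spanned by fixed vectors $y$ and $z$. The residue of $H^{-1}$ at $t$ is $yz^T/(z^TH'(t)y)$. The polynomial $z^T(\Delta H)y=\omega(z^Tg)(f^Ty)$ vanishes at least twice at $a,\ldots,b-1$. So this residue is one and the same matrix $R\ne0$ along the string.

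By (b), an admissible sum is regular at $a-1$ and at $b$. Adding the residues of $\nabla\Psi=sH^{-1}$ at $a,\ldots,b$, we get $(\lambda(b)-\lambda(a-1))R=0$. Conversely, assume that $\lambda(a-1)=\lambda(b)$ for every string, and put
$$
\Psi_0=\sum_{\text{strings}}\ \sum_{t\in\{a,\ldots,b-1\}}\frac{\lambda(t)-\lambda(a-1)}{x-t}\,R.
$$
Then $sH^{-1}-\nabla\Psi_0$, $\Psi_0g$ and $\Psi_0^Tf$ have no poles. So $\Psi_0$ plus a suitable polynomial matrix is an admissible sum.
\end{proof}

\begin{proof}[Proof of Corollary \ref{gen}]
Write $I=\{i_1>\cdots>i_r\}$, $J=\{j_1>\cdots>j_r\}$ and $n_p=i_p+j_p+\beta+1$. Assume first that $C$ is diagonal for these orderings. The polynomial $\Omega$ of the matrix $tM$ is
$$
\Omega_t(x)=\det(\Id+tCV^TKU)=\sum_{k=0}^rt^k\pi_k(x),
$$
where $\pi_k$ is the sum of the principal minors of size $k$ of $CV^TKU$. As in Lemma \ref{lemH}, the minor with index set $P$ has degree exactly $\sum_{p\in P}n_p$. Hence $\deg\pi_k=n_1+\cdots+n_k$.

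Substitute $x=t^{-1/n_p}\xi$ and let $t\to0^+$. The dominant terms are those with $k=p-1$ and $k=p$. After division by a power of $t$, the polynomial tends to $\xi^{n_1+\cdots+n_{p-1}}(c_1+c_2\xi^{n_p})$, with $c_1c_2\ne0$. By Hurwitz's theorem, $\Omega_t$ has $n_p$ zeros $t^{-1/n_p}(\xi_l+o(1))$, where the $\xi_l$ are distinct and nonzero. Since $\sum n_p=N$, this accounts for all the zeros, and their mutual distances tend to infinity. The resultant of $\Omega_t(x)$ and $\Omega_t(x+1)$ is therefore a nonzero polynomial in $t$.

On the matrices with given $I$ and $J$, the resultant of $\Omega(x)$ and $\Omega(x+1)$ is a polynomial in the entries. We have just seen that it does not vanish identically there. Where it is nonzero there is no resonance, which proves the first assertion.

If $M$ is positive semidefinite, then $V=U$ and $C$ is positive definite. By the Cholesky factorization, we can make $C$ diagonal by adding to each $f_i$ a combination of those of lower degree. This proves the second assertion.
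\end{proof}

\begin{proof}[Proof of Corollary \ref{corkm}]
Here $N=2\beta+4$. We take $f=g=(1,x)^T$, so that $C^{-1}=\diag(c_0,c_1)$ with $c_0=\beta!^2/M_0$ and $c_1=(\beta+1)!^2/M_1$. Put $P(x)=(x+1)_{\beta+1}$. Summing $\omega$ and $x\omega$ twice gives
\begin{equation}\label{Hy}
H(x)\begin{pmatrix}x\\-1\end{pmatrix}=\left(c_0x+\frac{xP(x)}{(\beta+1)(\beta+2)},\ -c_1+\frac{x(x-1)P(x)}{(\beta+2)(\beta+3)}\right)^T.
\end{equation}
By \eqref{reso}, the resonances are the zeros of this vector. So they are the solutions of
\begin{equation}\label{masses}
P(a)=-(\beta+1)(\beta+2)c_0,\qquad a(a-1)P(a)=(\beta+2)(\beta+3)c_1.
\end{equation}
Positive masses correspond to $P(a)<0$ and $a(a-1)<0$. Since $P>0$ on $(0,1)$, this means that $a=\frac12\pm\mathrm it$, where $t>0$ and
$$
\sum_{l=0}^\beta\arctan\frac t{l+3/2}\quad\text{is an odd multiple of }\pi.
$$
This sum increases from $0$ to the limit $(\beta+1)\pi/2$. So there are $\lfloor(\beta+2)/4\rfloor$ such values of $t$. They give distinct pairs of masses, because $c_1/c_0$ determines $a(a-1)=-\frac14-t^2$. For all other pairs, Theorem \ref{thC} gives the order $4\beta+10$.

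Fix an exceptional pair. Its only resonances are $a$ and $\bar a$. Suppose that an admissible sum $\Psi$ has a pole of order $n\ge2$ at $a$. Take a column $y(x)$ of $(x-a)^n\Psi$ with $y(a)\ne0$. Both $f^Ty$ and $Hy$ are $O((x-a)^2)$. The first fact shows that $y$ is proportional to $(x,-1)^T$ modulo $(x-a)^2$. The second then shows that \eqref{Hy} has a double zero at $a$, and so $P'(a)=0$. This is impossible, because $P'$ has only real zeros.

The principal part of $\Psi$ at $a$ is therefore a multiple of $(a,-1)^T(a,-1)/(x-a)$, and similarly at $\bar a$. So after subtracting from $\nabla\lambda$ multiples of the polynomials $s_a$ and $s_{\bar a}$ of \eqref{sa}, the admissible sum becomes polynomial. These polynomials are defined, since $H_{0,0}=c_0+(x)_{\beta+1}/(\beta+1)$ gives
$$
\kappa_0=H_{0,0}(a)=\frac{(a-1)P(a)}{(\beta+2)(a+\beta+1)}\ne0,\qquad \kappa_1=H_{0,0}(a+1)=\frac{P(a)}{\beta+2}\ne0.
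$$
In particular, by fact (a) above, $\adj H$ vanishes nowhere. Hence $\lambda\in\A$ if and only if $\nabla\lambda/\Omega\in\CC[x]+\CC\varphi_a+\CC\varphi_{\bar a}$, where
$$
\varphi_a(x)=\frac{a+\beta+1}{x-a}-\frac{a-1}{x-a-1}=\frac{\beta+2}x+\frac{(\beta+1)a+1}{x^2}+\cdots.
$$
The least degree of a nonzero $\nabla\lambda$ is thus $N-2$, attained by $\Omega\cdot(\varphi_a-\varphi_{\bar a})$. The minimal order is $2(N-1)=4\beta+6$.
\end{proof}

The last two proofs use the monic discrete Chebyshev polynomials, which are orthogonal for the counting measure on $\{0,\ldots,\nu-1\}$ (see \cite[\S2.8]{Sz}). Their coefficients are polynomials in $\nu$, and the one of degree $j$ has squared norm
\begin{equation}\label{cheb}
h_j(\nu)=\frac{j!^4}{(2j)!\,(2j+1)!}\,(\nu-j)_{2j+1}.
\end{equation}
Notice also that for $\beta=0$ the functionals in \eqref{four} satisfy $\ell_i(L_n)=(n+c)^i$. So $\ell_i(p)$ is a combination of $p(0),\ldots,p^{(i)}(0)$. A discrete part $\sum C_{i,j}\ell_i(p)\ell_j(q)$ then corresponds to $f_i=g_i=(x+c)^i$ and $H(0)=C^{-1}$.

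\begin{proof}[Proof of Theorem \ref{thD}]
Let $o(M)=2d$. By Lemma \ref{deg}(4), both $\min I$ and $\min J$ are at most $d-\beta-1$. So $d\ge\beta+1$. Equality would give $0\in I\cap J$, contrary to Lemma \ref{deg}(3). Hence $d\ge\beta+2$. For $M=\diag(1,0,\ldots,0)$ we have $N=\beta+1$, and so $d=\beta+2$.

If $M$ is nonsingular, then $I=J=\{0,\ldots,m-1\}$ and $N=\alpha m$. Lemma \ref{deg}(3) excludes $d=\beta+1,\ldots,\beta+2m-1$. So $d\ge\beta+2m=\alpha+m$. The upper bound is attained by Corollary \ref{gen}.

Now let $\beta=0$ and fix an integer $c\ge m$. Take the discrete part $\sum_{i,j<m}C_{i,j}\ell_i(p)\ell_j(q)$, where $C^{-1}$ is the positive definite matrix $(\sum_{\xi=0}^{c-1}\xi^{i+j})_{i,j<m}$. For integers $x\ge0$, $H(x)$ is the moment matrix of the counting measure on $\{0,\ldots,\nu-1\}$, with $\nu=x+c$. Hence $H^{-1}=\sum_{j<m}\tau_j\tau_j^T/h_j(\nu)$, where $\tau_j$ is the vector of coefficients of the $j$-th monic discrete Chebyshev polynomial. By \eqref{cheb}, $sH^{-1}$ is polynomial for $s=(\nu-m+1)_{2m-1}$. This gives an operator of order $4m=2(\alpha+m)$.
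\end{proof}

\begin{proof}[Proof of Theorem \ref{thE}]
By Theorem \ref{thD} we only need to consider $\beta=0$, and then $o(M)\ge4$. Given $k$ and $c$, put
$$
t=x+c,\qquad \eta=k(k+1),\qquad \epsilon=\min I_k\in\{0,1\}.
$$
Let $e$ be the coordinate vector of index $\epsilon$, and let $Y_k$ be the span of the powers $t^i$, $i\in I_k$. We take $\lambda=t^2$ and $s=\nabla\lambda$. The proof has three steps.

\smallskip
\noindent\textsl{First step: the form \eqref{four} has the stated properties.}
For this form, $f=g=(t^i)_{i\in I_k}$ and $H$ is the matrix
$$
H^0(x)=\left(\frac{B_{i+j+1}(t)}{i+j+1}\right)_{i,j\in I_k}.
$$
Put $S_i=B_{i+1}(t+1)/(i+1)$, so that $\nabla S_i=t^i$. The polynomial $S_i-t^i/2$ has the parity of $i+1$ in $t$, and its leading term is $t^{i+1}/(i+1)$. Hence
$$
p_i=\eta\,(tS_i-S_{i+1})-t^{i+2}
$$
has the parity of $i$, and its coefficient of $t^{i+2}$ is $\eta/((i+1)(i+2))-1$. This coefficient vanishes only for $i=k-1$. So $p_i\in Y_k$ for $i\in I_k$, and there is a constant matrix $X_0$ with $X_0^Tf=(p_i)_{i\in I_k}$. Since $\deg p_i=i+2$ for $i<k-1$, the vectors $X_0^ne$, $n\ge0$, span $\CC^r$.

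Define
$$
\chi=(-1)^\epsilon\eta\,t^{1-\epsilon},\qquad \sigma=(-1)^\epsilon\eta\,(S_{i+1-\epsilon})_{i\in I_k},\qquad X=t^2\Id+e\sigma^T+X_0.
$$
By construction,
\begin{equation}\label{X}
\nabla X=s\,\Id+\chi ef^T,\qquad f^TX=\chi e^TH^0(x+1).
\end{equation}
It follows that
$$
\nabla\big[H^0(x+1)X\big]=H^0\nabla X+ff^TX=sH^0+\chi\,(H^0ef^T+fe^TH^0)+\chi t^\epsilon ff^T,
$$
which is symmetric. The antisymmetric part of $H^0(x+1)X$ is therefore constant. It vanishes at $t=-1/2$, because the Bernoulli polynomials of odd degree vanish at $1/2$. Thus
\begin{equation}\label{sym}
H^0(x+1)X=X^TH^0(x+1).
\end{equation}
The identities \eqref{X} and \eqref{sym} hold for every $c$.

By \eqref{sym}, the matrix $\Psi=XH^0(x+1)^{-1}$ is symmetric. By \eqref{X}, $\Psi f=\Psi^Tf=\chi e$, and
$$
(\nabla\Psi)H^0=\nabla X-\Psi ff^T=s\,\Id.
$$
So $\Psi$ is admissible. For both values of $\epsilon$, formula \eqref{Dl} becomes $D_\lambda=(\cL+c)^2+\eta(\partial\cL-\cL\partial)$. Since $\partial\cL-\cL\partial=\partial-\partial^2$, this proves \eqref{eq4}.

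If $\nu=2c-1$ is an integer with $\nu\ge k$, then $2H^0(0)$ is the Gram matrix of the powers $\xi^i$, $i\in I_k$, on the $\nu$ points $1-c,2-c,\ldots,c-1$. The orthogonal polynomials on this symmetric set are alternately even and odd. So the leading principal minors of $2H^0(0)$ are the products $\prod_{j\in I_k,\,j\le i}h_j(2c-1)$, $i\in I_k$. These are polynomial identities in $c$. By \eqref{cheb}, $H^0(0)$ is positive definite for all $c>k/2$.

\smallskip
\noindent\textsl{Second step: if $o(M)=4$, then for some $k$ and $c$ we can take $f=g=(t^i)_{i\in I_k}$.}
The equations in Theorem \ref{thB} are real, so $\A$ contains $(x+c)^2$ for some real $c$. By Lemma \ref{deg} with $d=2$, the sets $I$ and $J$ are stable under $i\mapsto i-2$ for $i\ge2$, and $i+j\ne1$ for $i\in I$, $j\in J$. As $|I|=|J|$, this forces $I=J=I_k$ for some $k$.

The same lemma gives $\Psi g=v_\epsilon e$ and $\Psi^Tf=w_\epsilon e$, where $v_\epsilon$ and $w_\epsilon$ have degree at most $1-\epsilon$. Computing $f^T\Psi g$ in two ways, we get $v_\epsilon f_\epsilon=w_\epsilon g_\epsilon$. Choose a polynomial vector $\tilde\sigma$ with $\nabla\tilde\sigma=v_\epsilon f$. By \eqref{id1} there is a constant matrix $\tilde X_0$ with
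\begin{equation}\label{Xt}
\Psi H(x+1)=t^2\Id+e\tilde\sigma^T+\tilde X_0.
\end{equation}
Multiply on the left by $f^T$ and transpose:
\begin{equation}\label{star}
t^2f+\tilde X_0^Tf=w_\epsilon H(x+1)^Te-f_\epsilon\tilde\sigma.
\end{equation}
Since $\nabla[H(x+1)^Te]=g_\epsilon f$ and $v_\epsilon f_\epsilon=w_\epsilon g_\epsilon$, the operator $\nabla$ sends the right-hand side to $w_\epsilon'H(x)^Te-f_\epsilon'\tilde\sigma(x-1)$. Then $\Delta$ sends this to $\tilde\eta f$, where $\tilde\eta=w_\epsilon'g_\epsilon-f_\epsilon'v_\epsilon$ is a constant.

Let $Y$ be the span of the $f_i$, and put $\Lambda p=\Delta\nabla(t^2p)-\tilde\eta p$. We have shown that $\Lambda Y\subset\Delta\nabla Y$. The operator $\Lambda$ preserves parity in $t$, and
$$
\Lambda t^n=\big((n+1)(n+2)-\tilde\eta\big)t^n+\text{lower terms}.
$$
The elements of $\Delta\nabla Y$ have degree at most $k-3$, so $\tilde\eta=\eta$. Thus $\Lambda$ preserves every degree other than $k-1$. In particular, it is injective on the polynomials with the parity of $k$.

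Since $\dim\Delta\nabla Y=r-1$, we get $\Lambda Y=\Delta\nabla Y$, and $Y$ contains a polynomial $y_{k-1}$ of degree $k-1$ with $\Lambda y_{k-1}=0$. We can then choose successively $y_{i-2}\in Y$ of degree $i-2$ with $\Lambda y_{i-2}=\Delta\nabla y_i$, for $i\in I_k$, $i\ge2$. By the injectivity just noted, each $y_i$ has the parity of $k-1$. Hence $Y=Y_k$. By transposition, the $g_j$ also span $Y_k$.

\smallskip
\noindent\textsl{Third step: with this choice of $f$ and $g$, we have $H=H^0$.}
The relations of the second step hold for the new bases, and $Z=H-H^0$ is constant. Now $v_\epsilon=w_\epsilon$, and $\tilde\eta=\eta$ gives $v_\epsilon=\chi+\theta t^\epsilon$ for some constant $\theta$. Subtracting $\theta ee^T$ from $\Psi$, we may assume that $v_\epsilon=w_\epsilon=\chi$, and we may take $\tilde\sigma=\sigma$.

Comparing \eqref{star} with \eqref{X} gives $(\tilde X_0-X_0)^Tf=\chi Z^Te$. The two sides have opposite parities, so $\tilde X_0=X_0$ and $Z^Te=0$. By \eqref{Xt}, $\Psi H(x+1)=X$. The same argument applied to $H^T$ and $\Psi^T$ gives $Ze=0$ and $H(x+1)\Psi=X^T$.

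Therefore $H(x+1)X=X^TH(x+1)$. Subtracting \eqref{sym}, we get $ZX=X^TZ$, which reduces to $ZX_0=X_0^TZ$. Hence $ZX_0^ne=(X_0^T)^nZe=0$ for all $n$, and so $Z=0$. Thus $C^{-1}=H^0(0)$, and the form is \eqref{four}.
\end{proof}

We close with three particular cases.
\begin{enumerate}
\item Let $M$ have rank one. Then $f$, $g$ and $H$ are scalar, and we put $h=\gcd(\Omega,f,g)$. By Lemma \ref{poles}, an admissible sum has the form $p/h$ with $p$ a polynomial. Conversely, $h$ divides both $H(x)$ and $H(x+1)$, so $H\nabla(p/h)$ is a polynomial for every $p$. Therefore
$$
\A=\{\lambda:\nabla\lambda=\Omega\,\nabla(p/h)\text{ for some }p\in\PP\},\qquad
o(M)=\begin{cases}2(N+1),&\deg h=0,\\ 2(N-\deg h),&\deg h\ge1.\end{cases}
$$
For a single mass on the $l$-th derivative, the zeros of $f$ are nonnegative integers, so $h=1$. Bavinck's order $2\beta+4l+4$ is thus always minimal.

\item For $k=2$ and $c=2$, Theorem \ref{thE} gives the inner product
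$$
\int_0^\infty pq\,e^{-x}dx+\big(2p(0)-p'(0)\big)\big(2q(0)-q'(0)\big).
$$
Its first monic orthogonal polynomials are $1$, $x+\frac15$ and $x^2-\frac{16}7x-\frac67$. They are eigenfunctions of $(\cL+2)^2+6(\partial-\partial^2)$, with eigenvalues $4$, $9$ and $16$. Here the bound \eqref{bound} is $8$.

\item The first exceptional pair in Corollary \ref{corkm} appears for $\beta=2$. In that case $a^2-a+18=0$ and $P(a)=-120$. Equations \eqref{masses} give the inner product
$$
\int_0^\infty pq\,x^2e^{-x}dx+\frac25\,p(0)q(0)+\frac13\,p'(0)q'(0).
$$
With $R(x)=x^4+12x^3+29x^2+198x+720$, we have
$$
\Omega(x)=\frac{(x^2-x+18)(x^2-3x+20)R(x)}{259200}.
$$
The operator of least order corresponds to $\nabla\lambda=(x^2-3x+32)R(x)$. Its order is $14$, whereas the constructions of \cite{KKB} and \cite{DI} give $18$.
\end{enumerate}

\end{document}
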